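\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\ve}{\varepsilon}

\title[A first integral for the relativistic heat cost]{A first integral and the singular profile\\ for the relativistic heat cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Wu showed that the Monge--Amp\`ere type equation of the cost $\sqrt{a^2-|x-y|^2}$ on $\R^n$, with constant right-hand side, has a generalized solution of class exactly $C^{1,\frac1{2n-1}}$. We give a short proof of this theorem. For rotational graphs the equation has an algebraic first integral, and this yields an explicit analytic parametrization of the singular meridian, from which the exponent can be read off. Changing the constant of integration gives smooth solutions converging to the singular one. In dimension two this recovers the failure of interior curvature estimates for the special Lagrangian curvature equation, due to Wu and to Qiu and Tao.
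\end{abstract}
\maketitle

\section{Introduction}

The regularity of an optimal transport map depends on the cost as well as on the two densities. For the quadratic cost the theory goes back to Brenier~\cite{Br91} and Caffarelli~\cite{Ca92}. For general costs, Ma, Trudinger and Wang~\cite{MTW05} found a curvature condition that leads to smooth potentials, and Loeper~\cite{Lo09} showed that its weak form is necessary.

One cost that violates this condition (see \cite[Section~6]{QZ24}) is the relativistic heat cost, studied in \cite{Br03,MP09,BP13}. Given $a>0$, it is defined for $x,y\in\R^n$ by
\[
c(x,y)=\begin{cases}\sqrt{a^2-|x-y|^2},&|x-y|<a,\\ -\infty,&|x-y|\geq a.\end{cases}
\]
A $C^1$ potential $u$ generates the map
\begin{equation}\label{eq:T}
T_u(x)=x+\frac{a\D u(x)}{\sqrt{1+|\D u(x)|^2}},
\end{equation}
and prescribing a constant Jacobian $\lambda>0$ gives the equation
\begin{equation}\label{eq:pde}
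\det DT_u=\det\left(I+\frac{a}{\sqrt{1+|\D u|^2}}\Big(I-\frac{\D u\otimes\D u}{1+|\D u|^2}\Big)D^2u\right)=\lambda.
\end{equation}
Our purpose is to give a simpler proof of the following result. Generalized solutions are understood in the sense of Aleksandrov (Definition~\ref{def:gs}).

\begin{theorem}[Wu~\cite{Wu26}]\label{thm:A}
Let $n\geq2$ and $a,\lambda>0$. On some ball $B\subset\R^n$, equation \eqref{eq:pde} has a generalized solution $u\in C^{1,\frac1{2n-1}}(B)$ such that $u\notin C^{1,\beta}(B)$ whenever $\beta>\frac1{2n-1}$.
\end{theorem}

The same exponent is the optimal one for bounded densities when the strong Ma--Trudinger--Wang condition holds, by work of Liu~\cite{Liu09}. In Theorem~\ref{thm:A} it occurs with constant densities.

When $n=2$, equation \eqref{eq:pde} is related to Smith's special Lagrangian curvature equation~\cite{S13},
\begin{equation}\label{eq:slce}
\arctan\kappa_1+\arctan\kappa_2=\Theta,
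\end{equation}
where $\kappa_1,\kappa_2$ are the principal curvatures of a graph with respect to its upward normal. The relation was observed by Qiu and Zhou~\cite{QZ24}, who proved interior curvature estimates for convex solutions and at the critical phase. Our formulas also give a short proof that such estimates fail in general.

\begin{theorem}[Wu~\cite{Wu26}, Qiu--Tao~\cite{QT26}]\label{thm:B}
Let $\Theta\in(0,\pi/2)$. There are a ball $B\subset\R^2$ centered at $0$ and smooth functions $u_j$ on $B$ whose graphs solve \eqref{eq:slce}, such that $u_j\to u_\infty$ in $C^1(\overline B)$ and $|D^2u_j(0)|\to\infty$. The limit lies in $C^{1,1/3}(B)$ and in no $C^{1,\beta}(B)$ with $\beta>1/3$. Hence \eqref{eq:slce} has no pure interior curvature estimate, and no pure interior $C^{1,\beta}$ estimate for $\beta>1/3$.
\end{theorem}

Wu constructs a rotational graph $u(x',t)=\sqrt{r(t)^2-|x'|^2}$. He obtains its meridian by applying the Picard--Lindel\"of theorem to a nonlinear system in the slope variable, and then analyzes the asymptotics of the solution. He verifies $c$-convexity with a Lorentzian reverse triangle inequality on a suitably small ball, and computes the Monge--Amp\`ere measure by slicing. Qiu and Tao prove Theorem~\ref{thm:B}, with a uniform $C^{1,1/3}$ bound in addition, using parallel surfaces of surfaces of constant Gauss curvature. That construction is two-dimensional.

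Our example is the same as Wu's, but we write it down explicitly. Take $a=1$, and put $\dot r=\tan\theta$ and $\rho=r-\cos\theta$. In every dimension the equation then integrates to
\[
\rho^n-\lambda r^n=\text{constant}.
\]
On the level set through $(r,\rho)=(1,0)$ we use the parameter $\tau=\pm\sqrt\rho$. The functions $r$ and $\theta$ are elementary analytic functions of $\tau$, with $r-1$ vanishing to order $2n$ and $\theta$ to order $1$. So $t=\int\cot\theta\,dr$ vanishes to order $2n-1$, and $\D u$ is analytic in $(x',t^{1/(2n-1)})$. This gives the H\"older bound and its sharpness together, with no existence or continuous dependence theory for differential equations. The $c$-convexity follows from the Euclidean triangle inequality, and the measure identity from the change of variables formula.

Besides the ansatz, we take from \cite{Wu26} the comparison of a convex meridian with a tangent circle, and the idea of widening the neck to get smooth solutions. First integrals are a classical tool for rotational Weingarten surfaces in $\R^3$; see \cite{Lop06,CC21}. A conserved quantity is also used in \cite{QT26}. Our contribution is to use the $n$-dimensional first integral and the parameter $\tau$ to shorten the proof. No result from these papers is assumed.

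Section~\ref{sec:prelim} contains the definitions and a criterion for $c$-convexity. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

\subsection*{Notation}
We write $x=(x',t)\in\R^{n-1}\times\R$ and $B_\eta=\{|x|<\eta\}$. Dots stand for $d/dt$, and primes on functions for $d/d\tau$. We set $\alpha=\frac1{2n-1}$, and $t^\alpha$ is the real $(2n-1)$-th root of $t\in\R$. Analytic means real analytic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized solutions}

\begin{definition}\label{def:gs}
Let $u$ be a continuous function on a domain $\Omega\subset\R^n$. A \textbf{$c$-support} of $u$ at $x_0$ is a function $\ell=c(\cdot,y)+b$ with $\ell\leq u$ in $\Omega$ and $\ell(x_0)=u(x_0)$. We call $u$ \textbf{$c$-convex} if it has a $c$-support at each point. The \textbf{$c$-normal map} $T_u$ sends $x_0$ to the set of all $y$ that occur in $c$-supports at $x_0$. A $c$-convex function $u$ is a \textbf{generalized solution} of \eqref{eq:pde} if $|T_u(E)|=\lambda|E|$ for all Borel sets $E\subset\Omega$.
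\end{definition}

If $u$ is $C^1$, a $c$-support at $x_0$ satisfies $\D_xc(x_0,y)=\D u(x_0)$, and solving for $y$ gives \eqref{eq:T}. So the two meanings of $T_u$ agree for $c$-convex $C^1$ functions.

The dilation $u\mapsto au(\cdot/a)$ takes classical or generalized solutions with parameters $(1,\lambda)$ to solutions with parameters $(a,\lambda)$, and replaces $T_u$ by $aT_u(\cdot/a)$. \emph{We therefore take $a=1$ until the proof of Theorem~\ref{thm:B}.}

\subsection{Rotational graphs}
Let $0<\eta<1$ and let $r\geq1$ be a $C^1$ function on $[-\eta,\eta]$. Define
\begin{equation}\label{eq:u}
u(x',t)=\sqrt{r(t)^2-|x'|^2}\quad\text{on }B_\eta,\qquad
\theta=\arctan\dot r,\qquad \rho=r-\cos\theta\geq0.
\end{equation}
Then
\begin{equation}\label{eq:Du}
\D u=\frac{(-x',\,r\tan\theta)}{\sqrt{r^2-|x'|^2}},\qquad \sqrt{1+|\D u|^2}=\frac{r}{u\cos\theta},
\end{equation}
so \eqref{eq:T} becomes
\begin{equation}\label{eq:Trot}
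T_u(x',t)=\Big(\frac{\rho}{r}\,x',\ t+\sin\theta\Big).
\end{equation}

\begin{lemma}\label{lem:convex}
If $r$ is convex, then $u$ is $c$-convex in $B_\eta$.
\end{lemma}

\begin{proof}
Write points of $\R^{n+1}$ as $(z,t)$, where $z\in\R^n$ consists of $x'$ and the height. The graph of $u$ lies in $\{|z|=r(t)\}$. Fix $x_0=(x_0',t_0)\in B_\eta$, let $z_0=(x_0',u(x_0))$, and let $r_0,\theta_0,\rho_0$ be the values at $t_0$. Consider the unit sphere with center
\[
(\zeta,m)=(\rho_0z_0/r_0,\ t_0+\sin\theta_0).
\]
Its open upper half is the graph of the finite part of a function $\ell=c(\cdot,y)+b$. The vector $(z_0-\zeta,t_0-m)=(\cos\theta_0\,z_0/r_0,-\sin\theta_0)$ has unit length and positive height, so $\ell(x_0)=u(x_0)$.

Let $x=(x',t)\in B_\eta$ with $\ell(x)>-\infty$, and put $z=(x',\ell(x))$. Then
\[
|z|\leq|\zeta|+|z-\zeta|=\rho_0+\sqrt{1-(t-m)^2}\leq r(t).
\]
The last inequality holds because its left side is concave in $t$, its right side is convex, and at $t_0$ both have value $r_0$ and slope $\tan\theta_0$. Thus $|x'|^2+\ell(x)^2\leq r(t)^2$, and so $\ell(x)\leq u(x)$.
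\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{The first integral}
Where $r$ is $C^2$, the matrix $DT_u$ is triangular by \eqref{eq:Trot}, and
\begin{equation}\label{eq:det}
\det DT_u=(\rho/r)^{n-1}(1+\dot\theta\cos\theta).
\end{equation}
On the other hand, $\dot\rho=\dot r+\dot\theta\sin\theta=\dot r\,(1+\dot\theta\cos\theta)$. Therefore
\begin{equation}\label{eq:first}
\frac{d}{dt}\rho^n=\det DT_u\cdot\frac{d}{dt}r^n.
\end{equation}
If $\rho^n-\lambda r^n$ is constant, then $u$ solves \eqref{eq:pde} wherever $r$ is $C^2$ and $\dot r\neq0$.

\subsection{The singular profile}
We solve $\rho^n=\lambda(r^n-1)$ by setting $\rho=\tau^2$.

\begin{lemma}\label{lem:profile}
For some $\eta\in(0,1)$ there is a convex $C^1$ function $r\geq1$ on $[-\eta,\eta]$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $r$ and $\theta$ are analytic functions of $\xi=t^\alpha$, with $\theta(0)=0$ and $d\theta/d\xi>0$.
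\item[\rm(ii)] $\rho^n=\lambda(r^n-1)$, and $\rho$ vanishes only at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau$ near $0$ define $R$, $\vartheta$ and $X$ by
\begin{equation}\label{eq:param}
R=\Big(1+\frac{\tau^{2n}}{\lambda}\Big)^{1/n},\qquad
\cos\vartheta=R-\tau^2,\qquad
X=\int_0^\tau R'\cot\vartheta ,
\end{equation}
where $\vartheta$ has the sign of $\tau$. Explicitly, $\vartheta=2\arcsin(\tau\sqrt q)$ with $q=(1+\tau^2-R)/(2\tau^2)$. Since $n\geq2$, the function $q$ is analytic with $q(0)=\frac12$. So $\vartheta$ is analytic and $\vartheta=\sqrt2\,\tau+O(\tau^2)$. Since $R'=2\tau^{2n-1}/(\lambda R^{n-1})$, it follows that
\[
X(\tau)=\tau^{2n-1}h(\tau),\qquad h\text{ analytic},\quad h(0)>0.
\]
The equation $t=X(\tau)$ thus reads $\xi=\tau h(\tau)^\alpha$. By the inverse function theorem it determines $\tau$ as an analytic function of $\xi$ near $0$, with $d\tau/d\xi>0$.

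Put $r(t)=R(\tau(t))\geq1$. For $t\neq0$ we have $\dot r=R'/X'=\tan\vartheta$. As $r$ and $\tan\vartheta$ are continuous in $t$, the mean value theorem extends this identity to $t=0$. Hence $r$ is $C^1$ and $\theta=\vartheta$, which gives (i) for small $\eta$. In particular $\dot r$ is increasing, so $r$ is convex. Finally $\rho=R-\cos\vartheta=\tau^2$, which gives (ii).
\end{proof}

\subsection{The measure identity and the H\"older exponent}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $u$ be given by \eqref{eq:u}, with $r$ from Lemma~\ref{lem:profile}.

\emph{Step 1: $u$ is a generalized solution.}
By Lemma~\ref{lem:convex}, $u$ is $c$-convex, and its $c$-normal map is \eqref{eq:Trot}. On $U=B_\eta\setminus\{t=0\}$ this map is smooth. It is injective there, because $t+\sin\theta$ is strictly increasing and $\rho>0$. Also $\dot r\neq0$ on $U$, so the Jacobian equals $\lambda$ by \eqref{eq:first} and Lemma~\ref{lem:profile}(ii). The remaining set $B_\eta\cap\{t=0\}$ is null and is mapped to the single point $0$. For every Borel set $E\subset B_\eta$, the change of variables formula now gives
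\[
|T_u(E)|=|T_u(E\cap U)|=\lambda|E\cap U|=\lambda|E|.
\]

\emph{Step 2: the exponent is exactly $\alpha$.}
By \eqref{eq:Du} and Lemma~\ref{lem:profile}(i), $\D u$ is a smooth, hence Lipschitz, function of $(x',\xi)$ on the compact convex set $\{|x'|\leq\eta,\ |\xi|\leq\eta^\alpha\}$. Since $|t_1^\alpha-t_2^\alpha|\leq2|t_1-t_2|^\alpha$, we get $u\in C^{1,\alpha}(\overline{B_\eta})$. On the axis $x'=0$,
\[
\partial_tu(0,t)=\tan\theta=\gamma\,t^\alpha+O(|t|^{2\alpha}),\qquad \gamma=\frac{d\theta}{d\xi}(0)>0.
\]
So for $\beta>\alpha$, the gradient is not $\beta$-H\"older continuous at the origin.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Let $u_0$ be the solution constructed in Section~\ref{sec:A}. Nearby level sets of the first integral give smooth approximations of $u_0$, in any dimension.

\begin{lemma}\label{lem:approx}
After decreasing $\eta$, there are smooth solutions $u_\ve$ of \eqref{eq:pde} on $B_\eta$, for all small $\ve>0$, such that $u_\ve\to u_0$ in $C^1(\overline{B_\eta})$ as $\ve\to0$. The eigenvalues of $DT_{u_\ve}$ are positive, and
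\begin{equation}\label{eq:blow}
\partial_t^2u_\ve(0)=\lambda(1+1/\ve)^{n-1}-1.
\end{equation}
\end{lemma}

\begin{proof}
Replace \eqref{eq:param} by
\begin{gather*}
R_\ve=\Big((1+\ve)^n+\frac{(\ve+\tau^2)^n-\ve^n}{\lambda}\Big)^{1/n},\\
\cos\vartheta_\ve=R_\ve-(\ve+\tau^2),\qquad X_\ve=\int_0^\tau R_\ve'\cot\vartheta_\ve .
\end{gather*}
Here $\vartheta_\ve=2\arcsin(\tau\sqrt q)$ with $q=(1+\ve+\tau^2-R_\ve)/(2\tau^2)$. Since $R_\ve$ is analytic in $(\tau^2,\ve)$ and equals $1+\ve$ at $\tau=0$, the function $q$ is analytic near $(0,0)$, with $q(0,0)=\frac12$. Moreover
\[
X_\ve'=(\ve+\tau^2)^{n-1}k(\tau,\ve),\qquad k=\frac{2\tau\cot\vartheta_\ve}{\lambda R_\ve^{n-1}},
\]
where $k$ is analytic and $k(0,0)=\sqrt2/\lambda$. Choose $\delta>0$ so that on $Q=[-\delta,\delta]\times[0,\delta]$ these functions are analytic, $q,k>0$ and $|\vartheta_\ve|<\pi/2$. Each $X_\ve$ is then odd and strictly increasing. Take $\eta<\min_{0\leq\ve\leq\delta}X_\ve(\delta)$, and on $[-\eta,\eta]$ put
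\[
\tau_\ve=X_\ve^{-1},\qquad r_\ve=R_\ve\circ\tau_\ve\geq1.
\]
Define $u_\ve,\theta_\ve,\rho_\ve$ from $r_\ve$ by \eqref{eq:u}. For $\ve=0$ this is the construction of Section~\ref{sec:A}.

For $\ve>0$ we have $X_\ve'>0$, so $r_\ve$ is smooth. As before, $\theta_\ve=\vartheta_\ve\circ\tau_\ve$ and $\rho_\ve=\ve+\tau_\ve^2$, so $\rho_\ve^n-\lambda r_\ve^n$ is constant. By \eqref{eq:first}, $\det DT_{u_\ve}=\lambda$ for $t\neq0$, and by continuity also for $t=0$. By \eqref{eq:det}, the eigenvalues of $DT_{u_\ve}$ are $\rho_\ve/r_\ve$ and $\lambda(r_\ve/\rho_\ve)^{n-1}$, which are positive. At the origin $\rho_\ve/r_\ve=\ve/(1+\ve)$, $\theta_\ve=0$ and $\dot\theta_\ve=\partial_t^2u_\ve$, so \eqref{eq:det} gives \eqref{eq:blow}.

The map $(\tau,\ve)\mapsto(X_\ve(\tau),\ve)$ is a continuous injection of the compact set $Q$, so its inverse is uniformly continuous. Hence $\tau_\ve$, $r_\ve$ and $\theta_\ve$ converge uniformly to their values at $\ve=0$. By \eqref{eq:u} and \eqref{eq:Du}, $u_\ve\to u_0$ in $C^1(\overline{B_\eta})$.
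\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $n=2$, $a=\tan\Theta$ and $\lambda=1+a^2$, as in \cite{QZ24}. Choose $\ve_j\downarrow0$, and on $B=B_{a\eta}$ set $u_j=au_{\ve_j}(\cdot/a)$ and $u_\infty=au_0(\cdot/a)$.

The matrix in \eqref{eq:pde} is $I+aS$, where $S$ is the shape operator of the graph. By Lemma~\ref{lem:approx}, the principal curvatures of the graph of $u_j$ satisfy
\[
(1+a\kappa_1)(1+a\kappa_2)=1+a^2,\qquad 1+a\kappa_1>0.
\]
The inequality shows that $\Theta-\arctan\kappa_1\in(-\pi/2,\pi/2)$, and the equation gives
\[
\kappa_2=\frac{a-\kappa_1}{1+a\kappa_1}=\tan(\Theta-\arctan\kappa_1).
\]
Thus \eqref{eq:slce} holds. Lemma~\ref{lem:approx} also gives $u_j\to u_\infty$ in $C^1(\overline B)$ and $|D^2u_j(0)|\to\infty$. The regularity of $u_\infty$ was determined in Step~2 of the proof of Theorem~\ref{thm:A}. Finally, for $\beta>1/3$ the sequence $u_j$ is unbounded in $C^{1,\beta}$ on every ball about $0$, since a bound would pass to $u_\infty$.
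\end{proof}

\begin{remark}
Identity \eqref{eq:first} has a geometric explanation. The centers of the spheres in Lemma~\ref{lem:convex} form a parallel hypersurface, whose distance from the axis is $\rho$. The map $T_u$ is the correspondence between the graph and this hypersurface, seen in vertical projection. Corresponding tangent planes are parallel, so every transversal projection gives the same Jacobian. Projecting along the axis gives the radial map $r\mapsto\rho$ of $\R^n$, whose Jacobian is $d(\rho^n)/d(r^n)$. For the singular profile with $\lambda=1$, this map is the inverse of the incompressible cavitation $r=(1+\rho^n)^{1/n}$ from nonlinear elasticity~\cite{Ba82}.
\end{remark}

\end{document}
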